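\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{A sharp conformally invariant $L^p$ inequality and the Hardy and Rellich constants of planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove that on every simply connected planar domain the Cauchy--Riemann operator satisfies an $L^p$ Hardy inequality, relative to the conformal radius, with the sharp constant $((p-1)/p)^p$ for $1<p\le 3$. We deduce that the $L^p$ Hardy constant of such a domain is at least $((p-1)/(2p))^p$ for every $p>1$, which is the $L^p$ form of Ancona's $1/16$ theorem, and we find the exact asymptotics of the best uniform constant as $p\to1$. We also obtain the sharp $L^p$ Rellich inequality on all convex planar domains for $1<p\le3$.
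\end{abstract}

\parskip=5pt

\section{Introduction}

Let $\Omega\subsetneq\C$ be a domain, let $d$ be the distance to $\partial\Omega$ and let $p\in\,]1,\infty[$. The $L^p$ Hardy constant $H_p(\Omega)$ is the largest number $c$ such that
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^p\,dA\ge c\int_\Omega\frac{|u|^p}{d^p}\,dA\,,\quad\mbox{for all }u\in C_c^\infty(\Omega).
\end{equation}
We set
\[
c_p=\Big(\frac{p-1}{p}\Big)^p,\qquad H_p^*=\inf\{H_p(\Omega):\ \Omega\subsetneq\C\mbox{ simply connected}\}.
\]

Convex domains have $H_p(\Omega)=c_p$, see \cite{MMP,MS}. For non-convex domains the basic quantitative result is Ancona's bound $H_2^*\ge1/16$ \cite{anc}; we refer to \cite{rev,BT,LS} for later work. For $p\ne2$ the constant $H_p(\Omega)$ of a simply connected domain is positive by a theorem of Lewis \cite{lew}, and $H_p(\Omega)\ge((p-2)/p)^p$ for every planar domain if $p>2$ \cite{avk1}. Barbatis and Lamberti \cite{BL} studied how $H_p(\Omega)$ varies with $p$. Their monotonicity theorem carries Ancona's bound to the range $2<p<5/2$, with a constant that degenerates at $5/2$, and gives no lower bound for $p<2$. The difficulty is that Ancona's proof rests on the conformal invariance of the Dirichlet integral, which is lost when $p\neq2$. It can be restored by inserting a weight, as in \cite{avk2}, but the resulting inequality is no longer (\ref{hardy}).

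A similar difficulty arises for the Rellich inequality
\begin{equation}\label{rellich}
\int_\Omega|\Delta u|^p\,dA\ge\Big(\frac{(p-1)(2p-1)}{p^2}\Big)^p\int_\Omega\frac{|u|^p}{d^{2p}}\,dA\,,\quad u\in C_c^\infty(\Omega),
\end{equation}
whose constant is the one-dimensional one. It holds on convex domains for $p=2$ by a theorem of Owen \cite{owen}. Its validity on convex domains for $p\ne2$ was raised as an open question in \cite{bar}, and the best constant is listed as unknown, even for a half-space, in \cite[Problem 3]{rev}. See \cite{CR,EE} for related $L^p$ inequalities.

In this article we treat both problems by means of one inequality, and we prove four main results. Let $\rho$ be one half of the conformal radius of a simply connected domain $\Omega$, so that $\rho=d$ on a half-plane. First, we prove that for $1<p\le3$ and all complex-valued $w\in C_c^\infty(\Omega)$,
\begin{equation}\label{main}
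\int_\Omega|2\bar\partial w|^p\,dA\ge c_p\int_\Omega\frac{|w|^p}{\rho^p}\,dA\,,\qquad 2\bar\partial=\partial_x+i\partial_y .
\end{equation}
The constant is sharp on every such domain, and (\ref{main}) is false for $p\ge4$, see Theorem~\ref{thm:main}. Second, we prove that
\[
H_p^*\ge\Big(\frac{p-1}{2p}\Big)^p\quad\mbox{for all }p\in\,]1,\infty[\,,
\]
see Theorem~\ref{thm:anc}. Third, we prove that $H_p^*/c_p\to1$ as $p\to1$, although $H_p^*<c_p$ for every $p$, see Theorem~\ref{thm:asy}. Thus near $p=1$ all simply connected domains, however irregular, are asymptotically as good as the convex ones. Fourth, we prove that (\ref{rellich}) holds, with sharp constant, on every convex planar domain for $1<p\le3$, see Theorem~\ref{thm:rel}. This answers the question of \cite{bar} in the plane for these exponents.

The reason for passing to complex-valued functions is that (\ref{main}) is conformally invariant for every $p$: the power of the derivative produced by a change of variables is holomorphic and can be absorbed into $w$. It is therefore enough to treat a half-plane. There the case $p=2$ is elementary, and a non-sharp constant for other $p$ follows from the boundedness of the Beurling transform; compare \cite{hed}, and see \cite{FS} for other $L^p$ estimates for $\bar\partial$ in one variable. The main work is to obtain the sharp constant for $p<2$, where H\"older's inequality points the wrong way. We solve a dual equation through a potential $\psi$, chosen so that a real second order operator appears, and we test with a power of $|\psi|^2+\sigma|t\nabla\psi|^2$, where $t$ is the height. Testing with powers of the solution is the method of Davies and Hinz \cite{DH}, and adding the gradient to the weight goes back to Bernstein. An elementary inequality needed for this argument is proved in the Appendix.

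\section{Preliminaries}

Unless otherwise stated, $\Omega\subsetneq\C$ is a simply connected domain, possibly unbounded, and $\varphi$ is a conformal map of $\HH=\{z=x+it:\ t>0\}$ onto $\Omega$. The function $\rho$ is given by $\rho(\varphi(z))=t|\varphi'(z)|$ and does not depend on the choice of $\varphi$. The Schwarz lemma and the classical theorems of Koebe and Bieberbach (see \cite{pom}) give
\begin{equation}\label{koebe}
\frac d2\le\rho\le2d,\qquad \rho\le d\ \mbox{ if $\Omega$ is convex},\qquad t\Big|\frac{\varphi''}{\varphi'}\Big|\le3 .
\end{equation}
Moreover, the univalent maps on $\HH$ with $\varphi(i)=i$ and $\varphi'(i)=1$ form a compact family. The letter $u$ always denotes a real-valued function, and we write $h=(p-1)/p$.

The following lemma is well known, see e.g.\ \cite{avk1}.

\begin{lem}\label{lem:wh}
Let $\kappa=0$ if $\Omega$ is convex and $\kappa=1$ otherwise. If $\alpha>1+\kappa$ and $u\in C_c^\infty(\Omega)$, then
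\[
\int_\Omega\frac{|\nabla u|^p}{d^{\alpha-p}}\,dA\ge\Big(\frac{\alpha-1-\kappa}{p}\Big)^p\int_\Omega\frac{|u|^p}{d^\alpha}\,dA .
\]
\end{lem}
{\em Proof.} The function $d^2-|z|^2$ is concave, and $d$ itself is concave if $\Omega$ is convex. Hence $\Delta d\le\kappa/d$ in the sense of distributions. Testing with $|u|^pd^{1-\alpha}$ gives $(\alpha-1-\kappa)\int|u|^pd^{-\alpha}\le p\int|u|^{p-1}|\nabla u|d^{1-\alpha}$, and H\"older's inequality concludes the proof. \hfill$\Box$

On $\HH$ we use the measure $d\mu=dx\,dt/t$ and the operators
\[
D=t\partial_t,\qquad E=t\partial_x,\qquad A=D-iE,\qquad \bar A=D+iE .
\]
We denote by $\|\cdot\|_r$ the norm of $L^r(\mu)$ and put $\langle a,b\rangle=\re(\bar ab)$. Both $D$ and $E$ are antisymmetric with respect to $\mu$, so the formal adjoint of $A$ is $-\bar A$. We have
\begin{equation}\label{comm}
DE=ED+E,\qquad -\bar A(1+A)=L:=-D^2-E^2-D .
\end{equation}

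Given $w\in C_c^\infty(\Omega,\C)$, fix a branch of $\log\varphi'$ and define
\[
\chi=t^{-h}\,(w\circ\varphi)\,(\varphi')^{2/p-1}.
\]
This is a bijection onto $C_c^\infty(\HH,\C)$. Since $(\varphi')^{2/p-1}$ is holomorphic and $A=-2it\bar\partial$, a change of variables gives
\begin{equation}\label{transplant}
\int_\Omega\frac{|w|^p}{\rho^p}\,dA=\|\chi\|_p^p,\qquad \int_\Omega|2\bar\partial w|^p\,dA=\|(A+h)\chi\|_p^p .
\end{equation}
Hence, on any $\Omega$, inequality (\ref{main}) is equivalent to
\begin{equation}\label{model}
\|(A+h)\chi\|_p\ge h\|\chi\|_p\,,\qquad\chi\in C_c^\infty(\HH,\C).
\end{equation}

\section{The Hardy inequality for the Cauchy--Riemann operator}

We begin with the easy range of exponents.

\begin{lem}\label{lem:easy}
Inequality (\ref{model}) holds for $2\le p\le3$.
\end{lem}
{\em Proof.} Put $\chi_1=D\chi$, $\chi_2=E\chi$ and $J=\im(\bar\chi_1\chi_2)$. Then
\[
|(A+h)\chi|^2=h^2|\chi|^2+2h\langle\chi,\chi_1\rangle+2h\im(\bar\chi\chi_2)+|\chi_1|^2+|\chi_2|^2+2J .
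\]
We have $p|\chi|^{p-2}\langle\chi,\chi_1\rangle=D|\chi|^p$ and, by (\ref{comm}),
\[
|\chi|^{p-2}\big(\im(\bar\chi\chi_2)+pJ\big)=D\big(|\chi|^{p-2}\im(\bar\chi\chi_2)\big)-E\big(|\chi|^{p-2}\im(\bar\chi\chi_1)\big).
\]
Both expressions have integral zero. Therefore
\[
\int|\chi|^{p-2}|(A+h)\chi|^2d\mu=h^2\|\chi\|_p^p+\int|\chi|^{p-2}\big(|\chi_1|^2+|\chi_2|^2-2(p-2)J\big)d\mu .
\]
The last integrand is non-negative because $2|J|\le|\chi_1|^2+|\chi_2|^2$. By H\"older's inequality the left-hand side is at most $\|\chi\|_p^{p-2}\|(A+h)\chi\|_p^2$. \hfill$\Box$

In the next three lemmas $1<p<2$, $q=1/h>2$ is the conjugate exponent and $k=q-2$. For $\psi\in C_c^\infty(\HH,\C)$ and $\sigma>0$ we set
\[
\psi_1=D\psi,\quad\psi_2=E\psi,\quad s^2=|\psi_1|^2+|\psi_2|^2,\quad R^2=|\psi|^2+\sigma s^2 .
\]
Integrals containing the factor $R^k$ are taken over $\{R>0\}$.

\begin{lem}\label{lem:energy}
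Let $f=L\psi$. Then
\[
\int R^k\langle\psi,f\rangle\,d\mu\ge\int R^k\Big\{(1+\sigma)s^2-\frac\sigma2|f|^2+\sigma\langle f,\psi_1\rangle-\frac{k\sigma^2}{4}\frac{|f|^2s^2}{R^2}\Big\}d\mu .
\]
\end{lem}
{\em Proof.} From (\ref{comm}) we obtain
\begin{equation}\label{firstorder}
D\psi_1+\psi_1+E\psi_2=-f,\qquad E\psi_1=D\psi_2-\psi_2,
\end{equation}
and
\begin{equation}\label{secondorder}
L\psi_1=Df-2f-2D\psi_1-2\psi_1,\qquad L\psi_2=Ef-2D\psi_2 .
\end{equation}
Let $U=(\psi,\sqrt\sigma\,\psi_1,\sqrt\sigma\,\psi_2)$, so that $R=|U|$. The map $R^kU$ is of class $C^1$, and $R^k\langle U,DU\rangle=D(R^q)/q$ has integral zero. Integrating by parts we find
\begin{equation}\label{en1}
\int R^k\langle U,LU\rangle\,d\mu=\int R^k\big(|DU|^2+|EU|^2+kr^2\big)d\mu,
\end{equation}
where $r^2=(DR)^2+(ER)^2$. Put $Z=(\psi_1DR+\psi_2ER)/R$, so that $|Z|\le sr/R$. Another integration by parts and (\ref{firstorder}) give
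\[
\int R^k\big(\langle\psi_1,Df\rangle+\langle\psi_2,Ef\rangle\big)d\mu=\int R^k\big(|f|^2+\langle f,\psi_1\rangle-k\langle f,Z\rangle\big)d\mu .
\]
Inserting this and (\ref{secondorder}) into (\ref{en1}) we arrive at
\begin{equation}\label{en2}
\int R^k\langle\psi,f\rangle\,d\mu=\int R^k\Big\{s^2+kr^2+\sigma\big(Q-|f|^2+\langle f,\psi_1\rangle+k\langle f,Z\rangle\big)\Big\}d\mu,
\end{equation}
where
\[
Q=\sum_{j=1}^2\big(|D\psi_j|^2+|E\psi_j|^2+2\langle\psi_j,D\psi_j\rangle\big)+2|\psi_1|^2 .
\]
By (\ref{firstorder}),
\[
Q=|D\psi_1+\psi_1|^2+|E\psi_2|^2+2|D\psi_2|^2+s^2\ge\frac12|f|^2+s^2 .
\]
Finally $r^2+\sigma\langle f,Z\rangle\ge-\sigma^2|f|^2s^2/(4R^2)$, and the result follows from (\ref{en2}). \hfill$\Box$

\begin{lem}\label{lem:contr}
Let $\psi\in C_c^\infty(\HH,\C)$, $v=(1+A)\psi$ and $\gamma=(1-q\bar A)v$. Then $\|v\|_q\le\|\gamma\|_q$.
\end{lem}
{\em Proof.} We choose $\sigma=q/4$ and write $a=A\psi=\psi_1-i\psi_2$ and $F=qL\psi$. Then $v=\psi+a$, $|a|\le\sqrt2\,s$ and, by (\ref{comm}), $\gamma=v+F$. Let
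\[
\delta=(|\gamma|-R)_+\,,\qquad N=\frac{k^2}8+k+\frac12 .
\]
Where $R=0$ we have $v=0$. Where $R>0$, we apply part (i) of Lemma~\ref{lem:elem} in the Appendix to $|\gamma|$ and part (ii) to $|v|$, and obtain
\[
\frac{|\gamma|^q-|v|^q}{q}\ge R^k\Big\{\frac{|\gamma|^2-|v|^2}2+\frac k2\delta^2-Ns^2\Big\}.
\]
Now $(|\gamma|^2-|v|^2)/2=\langle\psi,F\rangle+\langle a,F\rangle+|F|^2/2$. We integrate and estimate the term $\langle\psi,F\rangle$ by Lemma~\ref{lem:energy}. This gives
\begin{eqnarray}
\frac{\|\gamma\|_q^q-\|v\|_q^q}{q}&\ge&\int R^k\Big\{\big(q(1+\sigma)-N\big)s^2+\frac38|F|^2+\langle F,a+\sigma\psi_1\rangle\nonumber\\
&&\qquad\quad+\frac k2\delta^2-\frac{k\sigma}{16}\frac{|F|^2s^2}{R^2}\Big\}d\mu .\label{total}
\end{eqnarray}
We show that the expression in braces is non-negative. First,
\[
\frac38|F|^2+\langle F,a+\sigma\psi_1\rangle\ge-\frac23|(1+\sigma)\psi_1-i\psi_2|^2\ge-\frac23\big((1+\sigma)^2+1\big)s^2 .
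\]
Next, $|v|\le\sqrt{1+2/\sigma}\,R$ and $s\le R/\sqrt\sigma$. Since $|F|\le\delta+R+|v|$, we get
\[
\frac{|F|^2s^2}{R^2}\le\Big(\frac{\delta}{\sqrt\sigma}+\big(1+\sqrt{1+2/\sigma}\big)s\Big)^2\le\frac{8\delta^2}{\sigma}+\frac87\Big(4+\frac4\sigma\Big)s^2 .
\]
Hence the last two terms in the braces add up to at least $-\frac27k(1+\sigma)s^2$. As $1+\sigma=(k+6)/4$, the whole expression is at least $s^2$ times
\[
(1+\sigma)\Big(q-\frac23(1+\sigma)-\frac27k\Big)-\frac23-N=\frac{23k^2+180k+140}{168}-N=\frac{k^2+6k+28}{84},
\]
which is positive. \hfill$\Box$

\begin{lem}\label{lem:dense}
The functions $(1-q\bar A)(1+A)\psi$, $\psi\in C_c^\infty(\HH,\C)$, are dense in $L^q(\mu)$.
\end{lem}
{\em Proof.} Let $\chi\in L^p(\mu)$ annihilate these functions. Then $(1-\bar A)(h+A)\chi=0$ in the sense of distributions. Let $\hat\chi(\xi,t)$ be the Fourier transform of $\chi$ in $x$. By the Hausdorff--Young and H\"older inequalities, $|\hat\chi|^p$ is integrable with respect to $d\xi\,dt/t$ on $I\times\,]0,\infty[$ for every bounded interval $I$. Hence for almost every $\xi\ne0$ the function $\hat\chi(\xi,\cdot)$ belongs to $L^p(dt/t)$ and solves
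\[
(1-D+\xi t)(h+D+\xi t)\hat\chi=0 .
\]
The general solution of this equation is
\[
t^{-h}e^{-\xi t}\Big(C_0+C_1\int_0^t\tau^he^{2\xi\tau}d\tau\Big).
\]
Integrability at $t=0$ forces $C_0=0$. The remaining term grows exponentially as $t\to\infty$, for either sign of $\xi$, unless $C_1=0$. Thus $\chi=0$. \hfill$\Box$

\begin{thm}\label{thm:main}
Let $\Omega\subsetneq\C$ be simply connected. If $1<p\le3$ then
\[
\int_\Omega|2\bar\partial w|^p\,dA\ge\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|w|^p}{\rho^p}\,dA\,,\quad\mbox{for all }w\in C_c^\infty(\Omega,\C),
\]
and the constant is best possible. If $p\ge4$ the inequality is false.
\end{thm}
{\em Proof.} We have to prove (\ref{model}), and by Lemma~\ref{lem:easy} we may assume that $p<2$. Let $\chi\in C_c^\infty(\HH,\C)$ and let $v,\gamma$ be as in Lemma~\ref{lem:contr}. Then
\[
\int\langle\chi,\gamma\rangle\,d\mu=\int\langle(1+qA)\chi,v\rangle\,d\mu\le\|(1+qA)\chi\|_p\|\gamma\|_q .
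\]
By Lemma~\ref{lem:dense} it follows that $\|\chi\|_p\le\|(1+qA)\chi\|_p$, which is (\ref{model}).

By (\ref{transplant}) the best constant is the same for all $\Omega$. On $\HH$ we take $w=g(t)\zeta(x/\ell)$ and let $\ell\to\infty$. This shows that the best constant does not exceed that of the one-dimensional Hardy inequality, which is $c_p$.

Now let $p\ge4$. On the unit disc $\rho=(1-r^2)/2$, where $r=|z|$. If the inequality were true, it would extend to $w=\rho^{h+\varepsilon}\in W_0^{1,p}$, $\varepsilon>0$, and we would have
\[
\int_0^1\big((h+\varepsilon)^pr^p-h^p\big)\rho^{p\varepsilon-1}r\,dr\ge0 .
\]
Letting $\varepsilon\to0$ we would get
\[
\frac1h\ge\int_0^1\frac{1-r^p}{\rho}\,r\,dr\ge\int_0^12r(1+r^2)\,dr=\frac32,
\]
whereas $1/h\le4/3$. \hfill$\Box$

\noindent{\bf Remarks.} (1) By the Hahn--Banach theorem, Theorem~\ref{thm:main} is equivalent to a sharp estimate of H\"ormander type: if $3/2\le q<\infty$ and $g\in L^q(\Omega)$, then the equation $2\bar\partial v=g/\rho$ has a solution with $\|v\|_{L^q(\Omega)}\le q\|g\|_{L^q(\Omega)}$.

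\noindent(2) We do not know the exact exponent, between $3$ and $4$, at which the inequality ceases to hold.

\section{The Hardy constant of simply connected domains}

\begin{thm}\label{thm:anc}
Let $\Omega\subsetneq\C$ be simply connected. If $1<p\le3$ then
\begin{equation}\label{real}
\int_\Omega|\nabla u|^p\,dA\ge c_p\int_\Omega\frac{|u|^p}{\rho^p}\,dA\,,\quad\mbox{for all }u\in C_c^\infty(\Omega).
\end{equation}
Moreover, for every $p\in\,]1,\infty[$,
\[
H_p(\Omega)\ge\Big(\frac{p-1}{2p}\Big)^p .
\]
\end{thm}
{\em Proof.} Since $u$ is real-valued, $|2\bar\partial u|=|\nabla u|$ and (\ref{real}) follows from Theorem~\ref{thm:main}. Together with $\rho\le2d$ this gives the bound on $H_p(\Omega)$ for $p\le3$. For $p\ge3$ we have $p-2\ge(p-1)/2$, and the bound follows from Lemma~\ref{lem:wh} with $\alpha=p$. \hfill$\Box$

For $p$ close to $1$ the factor $2$ coming from Koebe's theorem can be removed. The point is that functions with a small Hardy quotient live where $\varphi$ is almost affine. To make this precise we define on $\HH$
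\[
b(z)=t^2\Big|\frac{\varphi''(z)}{\varphi'(z)}\Big|^2,\qquad\tilde b(z)=\frac4\pi\int_{|\xi|<1/2}b(z+t\xi)\,dA(\xi),
\]
and we identify functions on $\HH$ and on $\Omega$ by means of $\varphi$. The next lemma is a variant of a classical Green's formula computation for $|\varphi'|$.

\begin{lem}\label{lem:carl}
There is an absolute constant $C$ such that
\[
\int_\Omega\frac{\tilde b\,\Psi}{\rho}\,dA\le C\int_\Omega|\nabla\Psi|\,dA
\]
for all non-negative Lipschitz functions $\Psi$ with compact support in $\Omega$.
\end{lem}
{\em Proof.} Let $G=|\varphi'|$. On $\HH$ the inequality reads $\int\tilde b\,\Psi G\,d\mu\le C\int|\nabla\Psi|G\,dx\,dt$. We have $\Delta G=Gb/t^2$. Hence the vector field $Y=t\nabla G-G\nabla t$ satisfies ${\rm div}\,Y=Gb/t$, and $|Y|\le4G$ by (\ref{koebe}). It follows that
\begin{equation}\label{carl0}
\int b\,\Psi G\,d\mu\le4\int|\nabla\Psi|G\,dx\,dt .
\end{equation}
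For $|\xi|<1/2$ and $0\le\theta\le1$ the map $T_\theta z=z+\theta t\xi$ is a linear bijection of $\HH$ with Jacobian between $1/2$ and $3/2$. By (\ref{koebe}) it changes $t$ and $G$ by factors bounded above and below by absolute constants. Since $b\le9$,
\[
b(T_1z)\Psi(z)\le b(T_1z)\Psi(T_1z)+\frac92\,t\int_0^1|\nabla\Psi|(T_\theta z)\,d\theta .
\]
We integrate with respect to $G\,d\mu$, change variables, use (\ref{carl0}) and average over $\xi$. \hfill$\Box$

\begin{thm}\label{thm:asy}
We have $H_p^*<c_p$ for every $p\in\,]1,\infty[$, and
\[
\lim_{p\to1}\frac{H_p^*}{c_p}=1 .
\]
In particular $H_p^*\sim p-1$ as $p\to1$.
\end{thm}
{\em Proof.} We start with the limit. We claim that for each $\varepsilon>0$ there exists $M_\varepsilon>0$, independent of $\Omega$, such that $\rho\le(1+\varepsilon)d$ at every point where $\tilde b<1/M_\varepsilon$. Otherwise, after composing with similarities, we find univalent maps $\varphi_j$ with $\varphi_j(i)=i$, $\varphi_j'(i)=1$ and $\tilde b_j(i)\to0$, whose images do not contain the disc of centre $i$ and radius $1/(1+\varepsilon)$. Every limit of these maps has vanishing second derivative, so $\varphi_j$ tends to the identity locally uniformly. By Rouch\'e's theorem $\varphi_j(\HH)$ contains that disc for large $j$, a contradiction. The claim implies
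\begin{equation}\label{split}
\frac1{d^p}\le\frac{(1+\varepsilon)^p}{\rho^p}+M_\varepsilon\frac{\tilde b}{d^p}\quad\mbox{in }\Omega .
\end{equation}

Let $p\le2$ and let $u\in C_c^\infty(\Omega)$ satisfy $\int|u|^pd^{-p}dA=1$ and $\int|\nabla u|^pdA\le c_p$. For $\Psi=|u|^pd^{1-p}$, H\"older's inequality gives
\[
\int_\Omega|\nabla\Psi|\,dA\le p\,c_p^{1/p}+(p-1)=2(p-1).
\]
By Lemma~\ref{lem:carl} and $\rho\le2d$ we get $\int\tilde b\,|u|^pd^{-p}dA\le4C(p-1)$. Multiplying (\ref{split}) by $|u|^p$ and using (\ref{real}) we obtain
\[
1\le\frac{(1+\varepsilon)^p}{c_p}\int_\Omega|\nabla u|^p\,dA+4CM_\varepsilon(p-1).
\]
Hence $H_p^*/c_p\ge(1+\varepsilon)^{-p}\big(1-4CM_\varepsilon(p-1)\big)$. Since $H_p^*\le H_p(\HH)=c_p$, the limit follows on letting $p\to1$ and then $\varepsilon\to0$.

We now fix $p$ and prove that $\Omega=\{(x,y):\ y>\beta\cos x\}$ has $H_p(\Omega)<c_p$ if $\beta>0$ is small. Let $\theta$ be a smooth function with $\theta(0)=1$ and $\theta=0$ on $[1,\infty[$. Define a coordinate $\eta>0$ on $\Omega$ by $y=\eta+\beta\theta(\eta)\cos x$. Let $K(\eta)$ and $V(\eta)$ be the mean values over a period in $x$, at fixed $\eta$, of
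\[
|\nabla\eta|^p\,\frac{\partial y}{\partial\eta}\qquad\mbox{and}\qquad\Big(\frac\eta d\Big)^p\frac{\partial y}{\partial\eta}
\]
respectively. For $0\le\eta\le1$ and small $|\beta|$ these are smooth functions of $(\eta,\beta)$. They are even in $\beta$, equal to $1$ for $\beta=0$, and equal to each other for $\eta=0$. Therefore
\begin{equation}\label{low}
K(0)=1+O(\beta^2),\qquad K(\eta)-V(\eta)=O(\beta^2\eta)\quad\mbox{for }\eta\le1 .
\end{equation}
For $\eta\ge1$ we have $\eta=y$ and $K=1$. Moreover $d\le Y:=y-\beta\cos x$ and $(y/d)^p\ge1+p(1-d/y)$, so that $V\ge1$. If $1\le y\le1/(4\beta)$, we use the boundary point with abscissa $x'=x-\beta y\sin x$. With $m=\beta^2y\sin^2x$, Taylor's formula gives $0<y-\beta\cos x'\le Y-7m/8$. Hence for small $\beta$
\[
d\le\sqrt{(Y-7m/8)^2+my}\le Y-m/4 ,
\]
and consequently
\begin{equation}\label{high}
V(\eta)\ge1+p\beta^2/8\quad\mbox{for }1\le\eta\le1/(4\beta).
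\end{equation}
Suppose that (\ref{hardy}) holds with $c=c_p$. Taking $u=g(\eta)\zeta(x/\ell)$ and letting $\ell\to\infty$ we get
\[
\int_0^\infty K|g'|^pd\eta\ge h^p\int_0^\infty V|g|^p\eta^{-p}d\eta
\]
for $g\in C_c^\infty(]0,\infty[)$. Since $K$ and $V$ are bounded, this extends to $g=\min\{\eta^{h+\varepsilon},\eta^{h-\varepsilon}\}$ for small $\varepsilon>0$. Letting $\varepsilon\to0$ we find
\[
K(0)-1+h\int_0^\infty(K-V)\frac{d\eta}\eta\ge0 .
\]
By (\ref{low}) and (\ref{high}) the left-hand side is at most $O(\beta^2)-\frac{p-1}8\beta^2\ln\frac1{4\beta}$, which is negative for small $\beta$. This contradiction completes the proof. \hfill$\Box$

\noindent{\bf Remark.} For $p=2$ Theorem~\ref{thm:anc} is Ancona's theorem. We do not determine the exact value of $H_p^*$ for any fixed $p$; for $p=2$ this is \cite[Problem 1]{rev}.

\section{The Rellich constant of convex domains}

On a convex domain $\rho\le d$, so Theorem~\ref{thm:main} loses nothing when $\rho$ is replaced by $d$. In this section all norms are those of $L^p(\Omega)$.

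\begin{thm}\label{thm:rel}
Let $\Omega\subsetneq\C$ be a convex domain and let $1<p\le3$. Then for all $u\in C_c^\infty(\Omega)$,
\begin{eqnarray}
\|\Delta u\|&\ge&\Big(1-\frac1p\Big)\Big\|\frac{\nabla u}d\Big\|,\label{r1}\\
\|\Delta u\|&\ge&\Big(1-\frac1p\Big)\Big(2-\frac1p\Big)\Big\|\frac u{d^2}\Big\|,\label{r2}\\
\|\nabla\Delta u\|&\ge&\Big(1-\frac1p\Big)\Big(2-\frac1p\Big)\Big(3-\frac1p\Big)\Big\|\frac u{d^3}\Big\|.\label{r3}
\end{eqnarray}
All three constants are best possible for every such $\Omega$.
\end{thm}
{\em Proof.} The function $w=u_x-iu_y$ satisfies $|w|=|\nabla u|$ and $2\bar\partial w=\Delta u$. Hence Theorem~\ref{thm:main} and $\rho\le d$ give (\ref{r1}). Lemma~\ref{lem:wh} with $\alpha=2p$ then gives (\ref{r2}).

Next we apply (\ref{r2}) to the derivative $e\cdot\nabla u$, raise to the power $p$ and average over the unit vectors $e$. The mean value of $|e\cdot X|^p$ is a fixed multiple of $|X|^p$, so that
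\[
\|\nabla\Delta u\|\ge\Big(1-\frac1p\Big)\Big(2-\frac1p\Big)\Big\|\frac{\nabla u}{d^2}\Big\| .
\]
Lemma~\ref{lem:wh} with $\alpha=3p$ gives (\ref{r3}).

To prove sharpness, take a disc contained in $\Omega$ and touching $\partial\Omega$. After a rigid motion we may assume that the point of contact is $0$ and that $\Omega\subset\HH$, so that $d\le t$. If $u\in C_c^\infty(\HH)$, then $u(\cdot/\varepsilon)$ is supported in the disc for small $\varepsilon$. By scaling, the best constants for $\Omega$ do not exceed those for $\HH$. Using $u=g(t)\zeta(x/\ell)$ with $\ell\to\infty$, we see that the latter do not exceed the one-dimensional constants. These are the constants in (\ref{r1})--(\ref{r3}), as is shown by truncations of $g=t^{j-1/p}$, where $j$ is the order of the operator on the left. \hfill$\Box$

\noindent{\bf Remarks.} (1) If $\Omega$ is only simply connected, the same proof with $\rho\le2d$ and $\kappa=1$ gives $\|\Delta u\|\ge(1-1/p)^2\|u/d^2\|$ for $1<p\le3$.

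\noindent(2) The proof is two-dimensional. It says nothing about (\ref{rellich}) on convex domains in higher dimensions, or for $p>3$.

\section{Appendix}

We prove here the pointwise inequalities used in Lemma~\ref{lem:contr}.

\begin{lem}\label{lem:elem}
Let $q>2$, $k=q-2$ and $R>0$. For $r\ge0$ set
\[
\Phi(r)=\frac{r^q-R^q}q-R^k\,\frac{r^2-R^2}2 .
\]
{\rm(i)} We have $\Phi(r)\ge\frac k2R^k(r-R)_+^2$.

\noindent{\rm(ii)} If $\psi,a\in\C$, $|a|\le\sqrt2\,s$ and $R^2=|\psi|^2+qs^2/4$, then
\[
\Phi(|\psi+a|)\le\Big(\frac{k^2}8+k+\frac12\Big)R^ks^2 .
\]
\end{lem}
{\em Proof.} We have $\Phi(r)=\int_R^r\tau(\tau^k-R^k)\,d\tau\ge0$. The integrand is convex in $\tau$, hence
\begin{equation}\label{tangent}
\tau(\tau^k-R^k)\ge kR^k(\tau-R),\qquad\tau\ge0 .
\end{equation}
This proves (i).

To prove (ii), let $r=|\psi+a|$ and suppose first that $r\le R$. Put $\tilde r=\min\{R,(r^2+qs^2/4)^{1/2}\}$. By the triangle inequality $R-\tilde r\le|a|$. Using (\ref{tangent}) on $[\tilde r,R]$ we get
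\[
\Phi(r)\le R^k\int_r^{\tilde r}\tau\,d\tau+kR^k\int_{\tilde r}^R(R-\tau)\,d\tau\le\Big(\frac q8+k\Big)R^ks^2 .
\]
This suffices because $q\le k^2+4$.

Suppose now that $r\ge R$. Since $\Phi$ increases on $[R,\infty[$, it is enough to prove the bound for $\Phi(|\psi|+\xi)$, where $\xi=\sqrt2\,s$. By homogeneity and continuity we may take $|\psi|=1$. The required inequality then reads
\begin{equation}\label{poly}
(1+\xi)^q\le\Big(1+\frac q8\xi^2\Big)^{k/2}\big(1+q\xi+B\xi^2\big),\qquad B=\frac{q(q+1)(q+2)}{16}.
\end{equation}
Equality holds at $\xi=0$. The logarithmic derivative of the right-hand side minus that of the left-hand side equals
\[
\frac{\xi\,P(\xi)}{(1+\xi)(1+q\xi^2/8)(1+q\xi+B\xi^2)},
\]
where
\[
P(\xi)=\frac q8(k^2+4)-\frac{kq^2(q+1)}{16}\,\xi+\frac{q^2}8(B-1)\xi^2 .
\]
The quadratic $P$ is non-negative provided that $k^2q(q+1)^2\le16(k^2+4)(B-1)$. Since $q>2$ we have $16(B-1)\ge q(k^2+7k+4)$, and
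\[
(k^2+4)(k^2+7k+4)-k^2(k+3)^2=k^3-k^2+28k+16>0 .
\]
Hence $P\ge0$, and (\ref{poly}) follows. \hfill$\Box$

\end{document}
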